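# Fast Distributed Gradient Methods at the Speed of Flooding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ nodes that minimize the average of their convex costs on $\mathbb R^d$ over an unknown network, which may be directed, change arbitrarily, and lose or delay messages. We show that the attainable rate is governed by the time $D$ needed to flood the network. This rate is reached with messages and memories of $O(\log N)$ vectors and a header of $O(N\log^2N)$ bits. The main tool is a deterministic protocol that computes the exact sum of $N$ integer vectors in $O(D\log N)$ rounds, using arithmetic modulo a power of two in place of real averaging. Earlier guarantees for accurate averaging with comparable messages were exponential in $D$, or at least linear in $N$. We build two Nesterov type methods on this protocol. After $K$ rounds, the first has optimality gap $O(LR^2D^2\log^2N/K^2)$, where $L$ is the smoothness constant and $R$ the initial distance to a solution. Up to the logarithms, it is optimal on every individual communication pattern. The second is randomized and, after $O(D\log^2N)$ rounds, has expected gap $O(LR^2D^2/K^2)$. This matches a lower bound that already holds on static undirected graphs. We also show that deterministic summation at this speed requires headers of nearly linear length.

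## I. Introduction

A basic question in distributed optimization is how much the network must slow down a centralized algorithm. We consider $N$ nodes that minimize $f=\frac1N\sum_{i=1}^Nf_i$, where the convex function $f_i:\mathbb R^d\to\mathbb R$ is known only to node $i$. For smooth $f$, the centralized Nesterov method reaches accuracy $\epsilon$ in $O(T)$ iterations, where $T=\sqrt{LR^2/\epsilon}$ [2].

Jakovetić, Xavier and Moura [1] carried this acceleration to static undirected networks. Up to logarithms, their method D–NC spends $\chi$ communication rounds per Nesterov step, where $\chi$ is the inverse spectral gap of the weight matrix. On static undirected graphs, the cost was later reduced to $\sqrt\chi$, and to the diameter if a spanning tree is used [3]. On time varying undirected graphs, $\chi$ is attainable, and is optimal as a function of $\chi$ [4], [5].

Much less is known for time varying directed graphs. The standard methods rely on push-sum or on related stochastic matrices [6]–[8]. If the graphs are strongly connected over windows of $B$ rounds, the constant in [6] can be as large as $N^{2NB}$, and that paper calls for more effective bounds. In terms of the flooding time $D$, the available bound for push-sum is $N^{O(D)}$ [9]. Nodes with labels can avoid the exponential by relaying all $N$ gradients, but this costs a factor $N$ in message length or in time. Thus, even when information crosses the network in $O(\log N)$ rounds, no known method with short messages is guaranteed to take advantage of it.

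**Setup.** We allow any pattern of message deliveries, which we call a *schedule*. A sender does not learn who hears it, or how many nodes do. We divide time into *epochs*, each just long enough for every node to influence every other node, and denote by $E(K)$ the number of epochs completed in $K$ rounds. Nodes have distinct labels. We do not assume bounded gradients.

**Contributions.** Our main result is that an exact sum of vectors costs $O(\log N)$ epochs on every schedule (Theorem 4). The protocol is deterministic. Each node stores and broadcasts $O(\log N)$ vectors and a header of $O(N\log^2N)$ bits.

We use it in two methods. The first, Distributed Nesterov with exact Sums (D–NS), has optimality gap $O(LR^2\log^2N/E(K)^2)$ (Theorem 6). We prove that, on *each* schedule, every method has worst case gap $\Omega(LR^2/(E(K)+1)^2)$ in high dimension, even if it knows the schedule in advance and sends messages of unlimited length (Theorem 9).

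The second, Distributed Nesterov with Variance reduction (D–NV), removes the logarithm when each $f_i$ is smooth, as in [1] (Theorem 8). On schedules with flooding time $D$, it needs $O(D(T+\log^2N))$ rounds. For $T\ge\log^2N$, the minimax complexity is therefore $\Theta(DT)$, the same as on static undirected graphs of diameter $D$.

**Real versus modular averaging.** When nodes repeatedly add up what they hear, the input of node $j$ arrives with a coefficient $c_j$ that counts paths. These coefficients can differ by a factor exponential in $D$. Suppose node $j$ is told $c_j$ and retransmits the missing multiple $1-c_j$ of its input. Over the reals, this correction diverges: the coefficients $3$ and then $5$ turn the missing multiple $1$ into $-2$ and then $8$. Modulo a power of two, the same correction converges. An odd coefficient makes the missing multiple divisible by one more factor of two, and an even coefficient does no harm. We show that $O(\log N)$ linear combinations suffice to keep every node's coefficient odd in at least one of them, whatever the schedule does.

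**Remark.** The header is no longer than the payload, up to constants, when $d\ge N$. For $d\ll N$ it dominates. Theorem 10 shows that deterministic summation in polylogarithmic time needs a header of this length, up to logarithmic factors. Subsection VII-B discusses shorter messages.

**Remark.** Coefficient headers come from network coding [10], which has been analyzed on dynamic networks [11], [12] and with bounded relay memory [13]. Those works deliver all the inputs. Coding for sums has been studied on known topologies, e.g., [14]. Correcting a residual one binary digit at a time is reminiscent of $p$-adic lifting [15]. To our knowledge, the summation protocol and its guarantee are new. Our optimization steps adapt inexact acceleration [16] and accelerated variance reduction [17], [18]. The lower bounds adapt techniques that we credit in Section VII.

**Paper organization.** Section II gives the model and Section III the algorithms. Section IV analyzes the summation protocol and a single Nesterov step. Sections V and VI establish the rates of D–NS and D–NV. Section VII contains comparisons, lower bounds, and a discussion of the assumptions. Section VIII concludes. The lower bounds are proved in the Appendix.

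**Notation.** We denote by $\|\cdot\|$ the Euclidean norm, by $[\cdot]$ entrywise rounding to a nearest integer, by $\mathbf e_i$ the $i$-th unit vector, and by $\mathbb Z_M$ the integers modulo $M$. Throughout,
$$\ell=\lceil\log_2N\rceil,\qquad \tau=\ell+1,\qquad M=2^{2\ell+1}.$$

## II. Problem Model

**Network model.** The nodes are labeled $1,\dots,N$, with $N\ge2$. At each *event* $(i,t)$, $t=0,1,\dots$, node $i$ reads the messages delivered to it, computes, and broadcasts one message. A schedule is an arbitrary set of deliveries $(j,s)\to(i,t)$ with $s<t$, together with an order for reading simultaneous deliveries. A sequence of directed graphs is the special case $s=t-1$.

We write $(j,s)\preceq(i,t)$ if a possibly empty chain of deliveries and of steps $(h,u)\to(h,u+1)$ leads from $(j,s)$ to $(i,t)$.

**Definition 1 (Epochs).** Let $t_0=0$. Let $t_{e+1}$ be the smallest $t$ such that $(j,t_e)\preceq(i,t)$ for all $i,j$, or $\infty$ if there is none. Set $E(K)=\max\{e:t_e\le K\}$. The schedule has *flooding time at most $D$* if $t_{e+1}-t_e\le D$ for all $e$. In that case $E(K)\ge\lfloor K/D\rfloor$.

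On a static graph, $D$ is the diameter. On a $B$-strongly connected sequence, $D\le NB$, since each window informs at least one new node.

**Distributed optimization model.** The nodes solve
$$\text{minimize}\quad f(x)=\frac1N\sum_{i=1}^Nf_i(x),\qquad x\in\mathbb R^d.$$

**Assumption 1.** Each $f_i$ is convex and differentiable. The gradient of $f$ is $L$-Lipschitz, and $f$ has a minimizer $x^\star$ with $\|x^\star\|\le R$.

**Assumption 2.** The gradient of each $f_i$ is $L$-Lipschitz.

Assumption 2 is needed only for D–NV. The nodes know $L$ and share an arbitrary number $r>0$, which sets the rounding scale. They do not need to know $R$. We write
$$\Delta(x)=f(x)-f(x^\star),\qquad \bar R=R+r,\qquad G=\max_i\|\nabla f_i(0)\|.$$
The estimate of node $i$ at time $K$ is $\hat x_i(K)$. Local arithmetic is over the reals, while messages are finite bit strings.

## III. Distributed Nesterov Based Algorithms

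Subsection III-A presents the summation protocol. Subsections III-B and III-C present D–NS and D–NV.

### A. Exact summation

**Phases.** Node 1 acts as the leader. It has no special links. Each node holds, and broadcasts in every round, a phase number, the *announcement* of that phase, and a *summary*. A summary *covers* a set of nodes. A node's own contribution is a summary that covers only that node, and merging two summaries takes the union of their covers. At time $0$, all nodes enter phase $1$.

A node handles incoming messages one at a time:

1. It discards a message with a smaller phase number.
2. If the number is larger, it adopts the number and the announcement, and resets its summary to its own contribution for that phase.
3. Unless the message was discarded, it merges the received summary into its own.

When the leader's summary covers all nodes, the leader *closes* the phase and enters the next one, with a new announcement.

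**Inputs.** Suppose node $i$ holds $u_i\in\mathbb Z^d$. It writes each entry in base $2^\ell$, giving all digits the sign of the entry. Let $a_i$ be the array of these digits, reduced modulo $M$ and padded with zeros as needed. A sum of $N$ digits has absolute value less than $N2^\ell\le M/2$. Hence $\sum_ia_i \pmod M$ determines all the digit sums, and so it determines $\sum_iu_i$.

**Packets.** The announcement contains a *residual* $\rho\in\mathbb Z_M^N$. A *packet* is a pair $(c,z)$ with $c\in\mathbb Z_M^N$ and
$$z=\sum_{j=1}^Nc_j\rho_ja_j\pmod M.\tag{1}$$
A sum of packets is a packet. A packet covers node $j$ if $c_j$ is odd. A summary is a list of packets, and it covers the nodes covered by at least one of them. The contribution of node $i$ is the packet $(\mathbf e_i,\rho_ia_i)$.

The procedure SELECT takes a list of packets and weights $\omega_1,\dots,\omega_N\ge0$, and returns one packet. Let $S_m$ be the set of nodes for which the $m$-th packet is the last one that covers them. Start with the zero packet. For $m=1,2,\dots$, add the $m$-th packet to the running sum if this increases the weight of the nodes in $S_m$ that the sum covers.

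> **Algorithm 1: Exact summation**
>
> 1. *Initialization.* Set $\rho=(1,\dots,1)$. The leader sets $\sigma=0$.
> 2. *Merging, at every node.* Concatenate the two lists and let $S$ be their cover. Apply SELECT to this list repeatedly, with weight $1$ on the nodes of $S$ that no earlier output covers and weight $0$ elsewhere. Stop when the outputs cover $S$. They form the new summary.
> 3. *Closing a phase, at the leader.* Set $\omega_j=0$ if $\rho_j=0$. Otherwise set $\omega_j=2^{-\nu}$, where $2^\nu$ is the largest power of two dividing $\rho_j$. Apply SELECT with these weights to obtain $(c,z)$, and update
> $$\sigma\leftarrow\sigma+z,\qquad \rho_j\leftarrow(1-c_j)\rho_j\quad\text{for all }j.$$
> 4. If $\rho\ne0$, announce $\rho$ in the next phase. Otherwise, decode $\sum_iu_i$ from $\sigma$ and include it in the first announcement of the next task.

### B. Algorithm D–NS

All nodes run the same recursion, starting from $x(0)=v(0)=0$. For $k=0,1,\dots$, let $\theta_k=2/(k+2)$ and $\delta_k=Lr/(\sqrt d\,(k+2)^3)$, and set
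$$\begin{aligned}
y(k)&=(1-\theta_k)x(k)+\theta_kv(k), & g(k)&=\frac{\delta_k}{N}\sum_{i=1}^N\left[\frac{\nabla f_i(y(k))}{\delta_k}\right],\\
x(k+1)&=y(k)-\frac{g(k)}{L}, & v(k+1)&=v(k)-\frac{g(k)}{L\theta_k}.
\end{aligned}\tag{2}$$
The integer sum in $g(k)$ is computed by Algorithm 1. The estimate $\hat x_i(K)$ is the latest $x(k)$ that node $i$ has computed.

### C. Algorithm D–NV

D–NV computes a full sum only once every $\tau$ steps. In between, it uses *sampling phases*. In such a phase, the leader announces $\tau$ independent uniform labels $i_1,\dots,i_\tau$. A summary consists of its cover, stored as $N$ bits, and one integer vector for each sampled node in the cover. Merging takes unions. The leader announces the sum of the sampled vectors, with multiplicities, in the next phase.

> **Algorithm 2: D–NV**
>
> Run $\tau$ iterations of D–NS and set $w(0)=v=x(\tau)$. Let $p=1/\tau$. For stages $s=0,1,\dots$, let
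> $$w=w(s),\qquad\gamma=\gamma_s=\frac{8}{\tau(s+8)},\qquad \delta=\frac{Lr\gamma_s}{\sqrt d\,\tau(s+1)(s+2)}.$$
>
> 1. Compute $\bar g=\frac\delta N\sum_i[\nabla f_i(w)/\delta]$ by Algorithm 1, and set $x_0=w$.
> 2. For $j=0,\dots,\tau-1$, set $y=(1-\gamma-p)x_j+\gamma v+pw$. Use one sampling phase to compute
> $$g=\bar g+\frac\delta\tau\sum_{m=1}^\tau\left[\frac{\nabla f_{i_m}(y)-\nabla f_{i_m}(w)}{\delta}\right].$$
> Set $x_{j+1}=y-g/(3L)$ and $v\leftarrow v-g/(3L\gamma)$.
> 3. Set
> $$w(s+1)=\frac{(\gamma+p)\sum_{j=1}^\tau x_j+(1-\gamma-p)x_\tau}{2-\gamma-p+\tau\gamma}.$$

Note that $\gamma+p\le2/\tau\le1$. The estimate $\hat x_i(K)$ is the latest $w(s)$ that node $i$ has computed, or $0$ if there is none.

## IV. Intermediate Results

### A. Analysis of the summation protocol

**Lemma 2 (Duration of phases).** No node skips a phase. The leader closes phase $q$ by time $t_{2q}$, and every node has entered phase $q+1$ by time $t_{2q+1}$.

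*Proof.* A node is covered in phase $q$ only after it has entered that phase. So all nodes have entered phase $q$ before phase $q+1$ exists.

For the timing, suppose inductively that the leader has entered phase $q$ by time $t_{2q-2}$. Phase numbers do not decrease along $\preceq$, so every node is in phase $q$ or later at time $t_{2q-1}$. Suppose the leader has not closed phase $q$ by time $t_{2q}$. Then no larger phase number exists up to that time. For each $j$, all events on a chain from $(j,t_{2q-1})$ to $(1,t_{2q})$ are therefore in phase $q$. The cover contains $j$ at the start of the chain and can only grow along it. So the leader covers all nodes at time $t_{2q}$ and closes the phase, a contradiction. The new phase number reaches all nodes by $t_{2q+1}$. ∎

In particular, every node reads every announcement, so all nodes compute identical iterates in D–NS and in D–NV.

**Lemma 3 (Selection).** If a list covers $S$, then the output of SELECT covers a subset of $S$ with at least half the weight of $S$. Consequently, merging preserves the cover and produces at most $\tau$ packets.

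*Proof.* The sets $S_m$ partition $S$. Adding the $m$-th packet flips the parity of every coefficient in $S_m$. So one of the two choices at step $m$ covers at least half the weight of $S_m$, and SELECT makes such a choice. Later packets are even on $S_m$ and do not change these parities. Outside $S$, all coefficients are even.

During a merge, each call thus at least halves the number of uncovered nodes of $S$. After $\ell+1$ calls, this number is at most $N/2^{\ell+1}<1$. ∎

**Theorem 4 (Exact summation).** On every schedule, Algorithm 1 uses at most $8\ell$ phases and returns $\sum_iu_i$ exactly. If it starts at time $0$, all nodes know the sum by time $t_{16\ell+1}$. If the entries of the $u_i$ have at most $b$ bits, then, apart from the phase counter, each message and each node's memory take
$$O\big(\ell\,d\,(b+\ell)+N\ell^2\big)\ \text{bits}.\tag{3}$$

*Proof.* By (1), step 3 preserves the identity
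$$\sum_ja_j=\sigma+\sum_j\rho_ja_j\pmod M,$$
which holds initially. So the output is correct once $\rho=0$.

Let $\Phi=\sum_j\omega_j$, with the weights of step 3. Initially $\Phi=N\le2^\ell$. Multiplying $\rho_j$ by $1-c_j$ never increases $\omega_j$. If $c_j$ is odd, then $1-c_j$ is even, and $\omega_j$ is at least halved. When a phase closes, the leader's list covers all nodes. By Lemma 3, the nodes with odd $c_j$ then have weight at least $\Phi/2$. Hence each phase multiplies $\Phi$ by at most $3/4$.

Since $(3/4)^8<1/8$, after $8\ell$ phases we would have $\Phi<2^{-2\ell}$. A nonzero element of $\mathbb Z_M$ has weight at least $2^{-2\ell}$. So $\rho=0$ after at most $8\ell$ phases, and Lemma 2 gives the time bound.

A packet consists of $N+d\lceil b/\ell\rceil$ elements of $\mathbb Z_M$, each of $2\ell+1$ bits. By Lemma 3, a summary has at most $\tau$ packets, and a merge handles at most $3\tau$. The announcement and $\sigma$ are no larger than a packet, up to a constant factor. This gives (3). ∎

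### B. Inexact Nesterov step

Let $\mathcal B(w,y)=f(w)-f(y)-\nabla f(y)^\top(w-y)$.

**Lemma 5 (Progress per iteration).** Let Assumption 1 hold, and let $\gamma>0$, $p\ge0$, $\gamma+p\le1$ and $\Lambda\ge L$. For any vectors $x,v,w,g$, set
$$y=(1-\gamma-p)x+\gamma v+pw,\qquad x^+=y-\frac g\Lambda,\qquad v^+=v-\frac{g}{\Lambda\gamma},$$
and let $\xi=g-\nabla f(y)$. Then
$$\begin{aligned}
\Delta(x^+)+\frac{\Lambda\gamma^2}2\|v^+-x^\star\|^2\le{}&(1-\gamma-p)\Delta(x)+p\Delta(w)+\frac{\Lambda\gamma^2}2\|v-x^\star\|^2\\
&-p\,\mathcal B(w,y)-\gamma\,\xi^\top(v^+-x^\star)-\frac{\Lambda-L}2\|x^+-y\|^2.
\end{aligned}\tag{4}$$

*Proof.* Let $\bar z=(1-\gamma-p)x+\gamma x^\star+pw$. Then $x^+-\bar z=\gamma(v^+-x^\star)$ and $x^+-y=\gamma(v^+-v)$. By smoothness,
$$f(x^+)\le f(y)+\nabla f(y)^\top(\bar z-y)+\gamma(g-\xi)^\top(v^+-x^\star)+\frac L2\|x^+-y\|^2.$$
By convexity, the first two terms sum to at most $(1-\gamma-p)f(x)+\gamma f(x^\star)+pf(w)-p\,\mathcal B(w,y)$. Since $g=\Lambda\gamma(v-v^+)$,
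$$\gamma g^\top(v^+-x^\star)=\frac{\Lambda\gamma^2}2\big(\|v-x^\star\|^2-\|v^+-x^\star\|^2\big)-\frac\Lambda2\|x^+-y\|^2.$$
Substituting these two relations gives (4). ∎

## V. Algorithm D–NS: Convergence Analysis

**Theorem 6.** Under Assumption 1, the iterates of D–NS satisfy $\Delta(x(k))\le2L\bar R^2/(k+1)^2$ and $\|x(k)-x^\star\|\le\bar R$. On every schedule, at every node $i$ and every time $K$ with $E(K)\ge1$,
$$\Delta(\hat x_i(K))\le\frac{512\,\ell^2L\bar R^2}{E(K)^2}.\tag{5}$$
Up to time $K$, the message length is (3), with
$$b=O\Big(\log\Big(Nd(K+2)\Big(2+\frac Rr+\frac G{Lr}\Big)\Big)\Big).\tag{6}$$

*Proof.* **Step 1. Optimality gap over iterations.** The error $\xi_k=g(k)-\nabla f(y(k))$ satisfies $\|\xi_k\|\le\sqrt d\,\delta_k/2$. Let $\Psi_0=\|x^\star\|$ and, for $k\ge1$,
$$\Psi_k^2=\frac{2\Delta(x(k))}{L\theta_{k-1}^2}+\|v(k)-x^\star\|^2.$$
Apply Lemma 5 with $p=0$, $\Lambda=L$ and $\gamma=\theta_k$. Since $\theta_0=1$, and $(1-\theta_k)/\theta_k^2\le1/\theta_{k-1}^2$ for $k\ge1$, we get
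$$\Psi_{k+1}^2\le\Psi_k^2+\frac{2\|\xi_k\|}{L\theta_k}\Psi_{k+1}.$$
Therefore
$$\Psi_{k+1}\le\Psi_k+\frac{2\|\xi_k\|}{L\theta_k}\le\Psi_k+\frac{r}{2(k+2)^2},$$
and so $\Psi_k\le\bar R$ for all $k$. This proves the bound on $\Delta(x(k))$ for $k\ge1$. For $k=0$ it follows from smoothness. The points $x(k)$ and $y(k)$ are convex combinations of $v(0),\dots,v(k)$, so they lie within $\bar R$ of $x^\star$.

**Step 2. Optimality gap over time.** By Theorem 4 and Lemma 2, all nodes have $x(k)$ by time $t_{16\ell k+1}$. At time $K$, each node thus holds an iterate with $k\ge\lfloor(E(K)-1)/(16\ell)\rfloor$. Then $k+1\ge E(K)/(16\ell)$, which gives (5).

**Step 3. Word length.** The $f_i$ are convex, so
$$0\le f_i(w)-f_i(y)-\nabla f_i(y)^\top(w-y)\le N\mathcal B(w,y)\le\frac{NL}2\|w-y\|^2.$$
Hence $\nabla f_i$ is $NL$-Lipschitz [2, Theorem 2.1.5], and $\|\nabla f_i(y(k))\|\le G+NL(R+\bar R)$. The leader closes at most one phase per round, so $k\le K$. Dividing by $\delta_k$ gives (6). ∎

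With $r$ of order $R$, accuracy $\epsilon$ thus takes $O(T)$ gradient evaluations per node and $O(T\log N)$ epochs.

**Corollary 7 (Strong convexity).** Suppose in addition that $f$ is $\mu$-strongly convex, and let $\kappa=L/\mu$ and $\tilde R=\max\{R,r\}$. Restart D–NS from its current point every $\lceil8\sqrt\kappa\rceil$ iterations, halving $r$ each time. After $j\ge1$ runs, which take $O(j\sqrt\kappa\log N)$ epochs, the gap is at most $\mu4^{-j}\tilde R^2/2$.

*Proof.* Suppose a run starts within $2^{-j}\tilde R$ of $x^\star$ and has rounding scale $2^{-j}r$. By Theorem 6, it ends with gap at most $2L(2\cdot2^{-j}\tilde R)^2/(64\kappa)=\mu4^{-j-1}\tilde R^2/2$. By strong convexity, it ends within $2^{-j-1}\tilde R$ of $x^\star$. The claim follows by induction. ∎

The restarts add $O(j)$ bits to the word length (6).

## VI. Algorithm D–NV: Convergence Analysis

**Theorem 8.** Let Assumptions 1 and 2 hold. There is an absolute constant $C$ such that, on every schedule, at every node $i$ and every time $K$ with $E(K)\ge32\tau^2$, D–NV satisfies
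$$\mathbb E\,\Delta(\hat x_i(K))\le\frac{CL\bar R^2}{E(K)^2}.$$
The expected length of each message obeys (3) and (6).

*Proof.* **Step 1. One inner step.** Fix a stage $s$, and let $\eta=\sqrt d\,\delta$ and $a_s=2-\gamma_s-p\in[1,2]$. Write $\xi=g-\nabla f(y)=\xi^\circ+\zeta$, where $\zeta$ is the rounding error. Then $\|\zeta\|\le\eta$. Conditionally on all earlier samples, $\xi^\circ$ has mean zero and
$$\mathbb E\|\xi^\circ\|^2\le\frac1{\tau N}\sum_i\|\nabla f_i(y)-\nabla f_i(w)\|^2\le2Lp\,\mathcal B(w,y).$$
The last inequality uses Assumption 2 and [2, Theorem 2.1.5].

Apply Lemma 5 with $\Lambda=3L$. Its last two terms satisfy
$$\begin{aligned}
-\gamma\xi^\top(v^+-x^\star)-L\|x^+-y\|^2&=-\gamma\xi^\top(v-x^\star)-\xi^\top(x^+-y)-L\|x^+-y\|^2\\
&\le-\gamma\xi^\top(v-x^\star)+\frac{\|\xi^\circ\|^2+\eta^2}{2L}.
\end{aligned}$$
In expectation, the term $-p\,\mathcal B(w,y)$ in (4) absorbs $\|\xi^\circ\|^2/(2L)$. Let $V_j$ be the expectation of $\|v-x^\star\|^2$ after $j$ inner steps, and let $\Delta_j=\mathbb E\Delta(x_j)$, so that $\Delta_0=\mathbb E\Delta(w)$. We obtain
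$$\Delta_{j+1}+\frac{3L\gamma^2}2V_{j+1}\le(1-\gamma-p)\Delta_j+p\Delta_0+\frac{3L\gamma^2}2V_j+\gamma\eta\sqrt{V_j}+\frac{\eta^2}{2L}.\tag{7}$$

**Step 2. A potential function.** For $0\le j\le\tau$, define
$$\Pi_{s,j}=\frac2{3L\gamma^2}\Big((\gamma+p)\sum_{m=1}^j\Delta_m+(1-\gamma-p)\Delta_j+(\tau-j)p\Delta_0\Big)+V_j.$$
Let $\lambda_s=\eta/(L\gamma)=r/(\tau(s+1)(s+2))$. By (7) and $V_j\le\Pi_{s,j}$,
$$\Pi_{s,j+1}\le\Pi_{s,j}+\tfrac23\lambda_s\sqrt{\Pi_{s,j}}+\tfrac13\lambda_s^2\le\big(\sqrt{\Pi_{s,j}}+\lambda_s\big)^2.\tag{8}$$
At the two ends of the stage, using convexity for the second relation,
$$\Pi_{s,0}=\frac{2a_s}{3L\gamma_s^2}\,\mathbb E\Delta(w(s))+V_0,\qquad\Pi_{s,\tau}\ge\frac{2(a_s+\tau\gamma_s)}{3L\gamma_s^2}\,\mathbb E\Delta(w(s+1))+V_\tau.$$
Put $n=s+8$. Since $a_{s+1}=a_s+8/(\tau n(n+1))$, $a_s\le2$ and $\tau\ge2$,
$$a_{s+1}(n+1)^2\le a_sn^2+4n+7\le(a_s+8/n)n^2.$$
This says that $a_{s+1}/\gamma_{s+1}^2\le(a_s+\tau\gamma_s)/\gamma_s^2$. Hence $\Pi_{s+1,0}\le\Pi_{s,\tau}$.

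Theorem 6 and $\gamma_0=1/\tau$ give $\Pi_{0,0}\le(8/3+1)\bar R^2\le4\bar R^2$. Also $\sum_s\tau\lambda_s=r$. So (8) yields $\Pi_{s,j}\le9\bar R^2$ for all $s$ and $j$, and
$$\mathbb E\Delta(w(s))\le\frac{27}2L\gamma_s^2\bar R^2=\frac{864\,L\bar R^2}{\tau^2(s+8)^2}.\tag{9}$$

**Step 3. Time and word length.** The initial iterations use at most $8\tau^2$ phases, and each stage uses at most $9\tau$. By Lemma 2, all nodes have $w(s)$ once $16\tau^2+18\tau s+1$ epochs are complete. At time $K$, each node thus holds some $w(s)$ with
$$\tau(s+1)\ge\frac{E(K)-16\tau^2}{18}\ge\frac{E(K)}{36}.$$
Headers, covers and phase numbers do not depend on the payloads or on the samples. So this index $s$ is determined by the schedule, and (9) gives the claim with $C=864\cdot36^2$.

Finally, each query point is a convex combination, with deterministic weights, of values of $v$. Its expected distance from $x^\star$ is therefore at most $3\bar R$. Concavity of the logarithm gives (6) for the expected word length. ∎

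## VII. Comparisons with the Literature and Discussion of the Assumptions

### A. Comparisons and lower bounds

**Complexity.** Table I lists the rounds needed for accuracy $\epsilon$. The rows for push-sum, flooding and network coding describe the result of using that primitive inside Nesterov's method. Logarithmic factors are suppressed in the first four rows.

| Method | Network | Rounds | Vectors per message | Vectors stored |
|---|---|---|---|---|
| D–NC [1] | static, undirected | $\chi T$ | $1$ | $O(1)$ |
| Spanning tree [3] | static, undirected | $DT$ | $1$ | $O(1)$ |
| [4], [5] | varying, undirected | $\chi T$ | $O(1)$ | $O(1)$ |
| Push-sum [6], [9] | varying, directed, known out-degrees | $N^{O(D)}T$ | $1$ | $O(1)$ |
| Flooding all gradients | any | $DT$ | $N$ | $N$ |
| Flooding one at a time, cf. [19] | any | $NDT$ | $1$ | $O(1)$ |
| Network coding [11], [12] | varying, always connected | $NT$ | $1$, and a header | $N$ |
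| **D–NS** | any | $DT\log N$ | $O(\log N)$, and a header | $O(\log N)$ |
| **D–NV** | any | $D(T+\log^2N)$ | $O(\log N)$, and a header | $O(\log N)$ |

*Table I: Rounds and resources, with $T=\sqrt{LR^2/\epsilon}$.*

The factor $N$ for network coding is inherent in delivering all the inputs, since a node with one in-neighbor receives one vector per round. Duplicate-insensitive sketches [20] do run in flooding time, but relative accuracy $\eta$ lengthens their messages by a factor of order $\eta^{-2}$. Our word length is logarithmic in the accuracy. The method of [21] also dispenses with out-degrees, using row-stochastic averaging.

Our rates do not contradict the lower bound of [4], which concerns the worst network with a given $\chi$. If symmetric gossip matrices contract disagreement by $1-1/\chi$ in each round, then a product of more than $\chi\ln N$ of them has no zero entry, so $D\le\chi\ln N+1$. Conversely, on a path, $D=N-1$ while $\chi=\Omega(N^2)$.

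**Lower bounds on the optimality gap.** A *black-box method* accesses $f_i$ only through value and gradient queries at node $i$. It may be randomized, know the schedule, and send messages of any length. We require only that, up to time $K$, it makes at most $Q$ queries in total, and that its queries and estimates have norm at most $R_{\max}$. The numbers $Q$ and $R_{\max}$ are arbitrary and affect only the dimension of the hard instance.

**Theorem 9.** Let $d$ be sufficiently large in terms of $N$, $K$, $Q$ and $R_{\max}/R$.

(a) For every schedule and every black-box method, there are costs satisfying Assumption 1 such that, at every node,
$$\mathbb E\,\Delta(\hat x_i(K))\ge\frac{LR^2}{256\,(E(K)+1)^2}.$$

(b) For every integer $D\ge1$, there is a schedule with flooding time $D$ on which, for every black-box method, there are costs satisfying Assumptions 1 and 2 such that, at every node,
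$$\mathbb E\,\Delta(\hat x_i(K))\ge\frac{LR^2}{128\,(K/D+2)^2}.$$
If $D\le N/2$, the schedule can be a static undirected graph.

The proof is in Appendix A. It splits Nesterov's chain function among the nodes, as in [3], [22], and hides its directions by a random rotation, as in [23]. Part (b) is essentially the bound of [3]. For part (a), we assign the links of the chain according to the epochs of the given schedule.

By (a), D–NS needs at most $O(\log N)$ times as many epochs as any method tailored to the schedule. By (b), the rate of D–NV is optimal up to a constant factor.

### B. Discussion of the assumptions

**Message length.** We first show that the header cannot be made much shorter.

**Theorem 10.** Let $N\ge3$. Suppose a deterministic protocol, with messages of at most $W$ bits, computes the sum of $N$ input bits at all nodes within $K$ rounds on every static directed graph of diameter at most two. Then
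$$2K(W+1)\ge(N-2)\log_2\tfrac32-2\log_2(N-1).$$

The proof is in Appendix B. It combines the two-hub graphs of [24], the cycle promise of [25], and the polynomial bound on Sperner capacity from [26].

The theorem also applies to optimization. Take $f_i(x)=(x-u_i)^2/2$ with $u_i\in\{0,1\}$. Any point with gap below $1/(8N^2)$ reveals $\sum_iu_i$. On these graphs, Corollary 7 reaches this gap in $O(\log^2N)$ rounds with messages of $O(N\log^2N)$ bits. Any deterministic method that is as fast needs $\Omega(N/\log^2N)$ bits per message.

Shorter headers can still be traded for time in D–NS. Split the nodes into blocks of size at most $h$, and sum one block at a time. The leader waits only for the current block, and repeats the previous total in every announcement. Every node takes part in some block, so none misses a total. This replaces $N\ell^2$ by $h\ell^2$ in (3), and multiplies the number of phases by at most $\lceil N/h\rceil$. We do not know whether this tradeoff is optimal.

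**Labels and knowledge of $N$.** Distinct identifiers of $O(\log N)$ bits suffice. Each node appends the list of identifiers it has heard of, and restarts whenever this list grows. It ignores the rest of any message whose list differs from its own updated list. By time $t_1$ all lists are complete, and they define $N$, the labels and the leader. The analysis then applies with one more epoch. Methods based on push-sum need no identifiers, and our results do not cover anonymous networks.

**Connectivity.** We made no connectivity assumption. The bounds for D–NS tend to zero whenever $E(K)\to\infty$. If $E(K)$ stays bounded, Theorem 9(a) shows that no black-box method has a dimension-free guarantee tending to zero.

## VIII. Conclusion

We asked how much an arbitrary, unknown network must slow down Nesterov's method. The answer is a factor equal to the flooding time, and it can be achieved with $O(\log N)$ vectors and a coding header per message. The reason is that exact summation modulo a power of two takes only $O(\log N)$ floods. The same protocol applies to any algorithm that accesses the nodes' data through sums of quantized vectors.

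Two questions remain open. One is whether the factor $\log N$ in the number of epochs can be removed under Assumption 1 alone. The other is the best number of rounds when messages are much shorter than $N$ bits.

## Appendix

### A. Proof of Theorem 9

We consider only events at times up to $K$. Given nonempty sets of nodes $O_1,\dots,O_n$, let $U_0$ be the set of all events. Let $U_m$ be the set of events that are $\succeq$ some event of $U_{m-1}$ located at a node of $O_m$. These sets are closed upward under $\preceq$, and $U_m\subseteq U_{m-1}$.

Let $a=R/\sqrt n$, $c=a/(4n)$ and $\varphi(t)=\frac12\max\{t-c,0\}^2$. For orthonormal $q_1,\dots,q_n\in\mathbb R^d$ and $\Lambda>0$, put $z_0=a$, $z_m=q_m^\top x$, and
$$h_m(x)=\frac\Lambda4\varphi(z_{m-1}-z_m),\qquad f_i=\sum_{m:\,i\in O_m}\frac N{|O_m|}h_m.\tag{10}$$
Each $f_i$ is convex, and $f=\sum_mh_m$. The gradient of $f$ is $\Lambda$-Lipschitz, because $\varphi'$ is $1$-Lipschitz and $z_1^2+\sum_{m\ge2}(z_{m-1}-z_m)^2\le4\|x\|^2$. The minimum of $f$ is $0$, attained at $a\sum_mq_m$, which has norm $R$.

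**Lemma 11.** Suppose $U_n=\emptyset$ and $d\ge n+8n(Q+N)R_{\max}^2/c^2$. For every black-box method, there are $q_1,\dots,q_n$ such that $\mathbb E\min_if(\hat x_i(K))\ge\Lambda R^2/(64n^2)$.

*Proof.* Draw the orthonormal frame uniformly at random. The *level* of an event is the least $m$ for which the event is not in $U_m$. Levels lie in $\{1,\dots,n\}$ and do not decrease along $\preceq$. A node of $O_m$ has no event of level $m$.

Consider a modified run, in which queries at level $m$ are answered after deleting $h_m,\dots,h_n$ from (10). In this run, everything computed at level $m$ is a function of $q_1,\dots,q_{m-1}$ and the method's randomness. Given these, each $q_{m'}$ with $m'\ge m$ is uniform on the unit sphere of a subspace of dimension at least $d-n$. So a query or estimate $x$ at level $m$ satisfies
$$\mathbb P\big(|q_{m'}^\top x|>c/2\big)\le\frac{4R_{\max}^2}{c^2(d-n)}.$$
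There are at most $Q$ queries and $N$ final estimates. By a union bound, with probability at least $1/2$, all these inner products are at most $c/2$ in absolute value.

Suppose this happens. At a query of level $m$, the term $h_m$ is not part of the node's cost. Each $h_{m'}$ with $m'>m$ has zero value and zero gradient there, because $z_{m'-1}-z_{m'}\le c$. The modified answers are thus the true answers, and by induction over the queries the two runs coincide.

Every final estimate then has $|z_n|\le c/2$. Since $\varphi$ is convex and nondecreasing,
$$f(\hat x_i(K))\ge\frac{\Lambda n}4\,\varphi\Big(\frac{a-c/2}n\Big)\ge\frac{\Lambda n}8\Big(\frac a{2n}\Big)^2=\frac{\Lambda R^2}{32n^2}.$$
Averaging over the frame proves the lemma. ∎

**Part (a).** Let $E=E(K)$. For $e=0,\dots,E$, put $t'_{e+1}=\min\{t_{e+1},K+1\}$. By Definition 1, there are nodes $j_e,i_e$ with $(j_e,t_e)\not\preceq(i_e,t'_{e+1}-1)$. Set $O_{2e+1}=\{j_e\}$ and $O_{2e+2}=\{i_e\}$.

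Suppose all events of $U_{2e}$ have time at least $t_e$, as is true for $e=0$. Then all events of $U_{2e+1}$ are $\succeq(j_e,t_e)$. Those located at $i_e$ therefore have time at least $t'_{e+1}$, and so do all events of $U_{2e+2}$. By induction, $U_{2E+2}=\emptyset$. Apply Lemma 11 with $n=2E+2$ and $\Lambda=L$.

**Part (b).** We use disjoint sets $A_0,A_1$, each with at least $N/4$ nodes, that have the following property. For every integer $k\ge0$, a chain that starts in one set at time $kD$ or later does not reach the other set before time $(k+1)D$.

If $2\le D\le N/2$, take a path on $D-1$ nodes and split the remaining nodes evenly into cliques $A_0,A_1$. Join each clique completely to one end of the path. Otherwise, split all nodes evenly, and use the complete graph in every $D$-th round, with no deliveries in between. In both cases the flooding time is $D$.

Set $O_m=A_{m\bmod2}$. By induction, all events of $U_m$ have time at least $(m-1)D$. So $U_n=\emptyset$ for $n=\lfloor K/D\rfloor+2$. The sum of the $h_m$ over indices of one parity has a $(\Lambda/2)$-Lipschitz gradient. Hence each $\nabla f_i$ is $2\Lambda$-Lipschitz. Apply Lemma 11 with $\Lambda=L/2$. ∎

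### B. Proof of Theorem 10

Two hubs $A$ and $B$ have input $0$, and each has a link to every other node. Each of the remaining $n=N-2$ nodes, called sources, has a link to one hub or to both. The diameter is at most two.

Call $(\alpha,\beta)\in\mathbb Z_3^n\times\mathbb Z_3^n$ *admissible* if $\alpha_s-\beta_s\in\{0,1\}$ for all $s$. An admissible pair defines an instance as follows.

| $(\alpha_s,\beta_s)$ | $(0,0)$ | $(1,1)$ | $(2,2)$ | $(1,0)$ | $(2,1)$ | $(0,2)$ |
|---|---|---|---|---|---|---|
| input of source $s$ | 0 | 1 | 1 | 0 | 1 | 0 |
| heard by | $A,B$ | $B$ | $A$ | $B$ | $A,B$ | $A$ |

The vector $\alpha$ determines which sources $A$ hears, and their inputs. The vector $\beta$ does the same for $B$. Let the *transcript* be the sequence of the hubs' broadcasts at times $0,\dots,K-1$. There are at most $2^{2K(W+1)}$ transcripts. A source's messages depend only on its label, its input, and the earlier part of the transcript. So the behavior of $A$ is determined by $\alpha$ and the earlier transcript, and that of $B$ by $\beta$ and the earlier transcript.

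Partition $\mathbb Z_3^n$ into classes according to the transcript of the instance $(\alpha,\alpha)$ and the numbers of zeros, ones and twos in $\alpha$. There are at most $2^{2K(W+1)}(n+1)^2$ classes.

We claim that no two distinct members $\alpha,\beta$ of a class form an admissible pair. Otherwise, by induction over time, $(\alpha,\beta)$ has the same transcript as $(\alpha,\alpha)$, and $A$ gives the same answer on both. Since $\alpha$ and $\beta$ have the same symbol counts, the pairs $(1,0)$, $(2,1)$ and $(0,2)$ occur equally often. Since $\alpha\ne\beta$, each occurs at least once. By the table, the sums of the two instances differ by the number of occurrences of $(1,0)$. This is a contradiction.

Over $\mathbb Z_3$, the multilinear polynomial $P_\beta(\alpha)=\prod_s(\alpha_s-\beta_s-2)$ is nonzero exactly when $(\alpha,\beta)$ is admissible. Within a class, the matrix $(P_\beta(\alpha))$ is thus diagonal and nonsingular, so these polynomials are linearly independent. Multilinear polynomials in $n$ variables span a space of dimension $2^n$, so a class has at most $2^n$ members. Therefore
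$$3^n\le2^{2K(W+1)}(n+1)^2\,2^n,$$
which is the claim. ∎
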